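\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{conjecture}[prop]{Conjecture}
\newtheorem{definition}[prop]{Definition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}
\title[Toric degenerations and wall-crossing]{Toric degenerations of Fano varieties\\ not related by wall-crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

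\begin{abstract}
The SYZ mirror of a toric Calabi-Yau manifold is a conic bundle, glued from two torus charts by a wall-crossing formula. A conjecture of Corti predicts that all toric degenerations of a generic klt Fano variety come from the torus charts of a single variety glued in this way. We disprove it in dimension three, the first open case. The obstruction lies on the locus of the conic bundle which both charts miss. A canonical symmetry of order five has fixed points there, and its weights differ for two degenerations of the same threefold. The same weights give a rigid terminal Fano threefold with two inequivalent rigid maximally mutable Laurent polynomials, and a Fano fourfold with two toric degenerations whose polytopes are not related by combinatorial mutations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Strominger-Yau-Zaslow conjecture \cite{SYZ} builds a mirror from a Lagrangian torus fibration. Walls of Maslov index zero disks cut the base into chambers, and the charts belonging to neighboring chambers are glued by wall-crossing formulas. Extending work of Auroux \cite{Aur}, Chan, Lau and Leung \cite{CLL} carried this out for all toric Calabi-Yau manifolds. They found two chambers, a gluing map which multiplies one coordinate by a Laurent polynomial $G$, and a mirror
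\begin{equation}\label{conic}
\check X=\{(u,v,z)\in\C^2\times(\C^\times)^{n-1}:uv=G(z)\}.
\end{equation}
The two charts are $\{u\ne0\}$ and $\{v\neq0\}$. The locus $\{u=v=0\}$ lies in neither and appears only when the glued space is completed.

For Fano varieties the same gluing map is called a \emph{mutation} \cite{ACGK}. A toric degeneration of a Fano manifold gives a monotone Lagrangian torus, and the Newton polytope of its disk potential is the fan polytope of the limit \cite{GM}. In the other direction, mutating a Fano polytope deforms one toric Fano variety to another \cite{Ilt}. One therefore expects the toric degenerations of a given Fano variety to correspond to the charts of a single mirror. Corti made this precise as follows. The terms are recalled in Section \ref{sec:cluster}.

\begin{conjecture}[{\cite[Conjecture 18]{Cor}}]\label{conj}
Let $X$ be a generic Fano variety with klt singularities. There is a polarized cluster variety $(U,p)$ such that, up to isomorphism, the toric specializations of $X$ are precisely the varieties $X_{p(j)}$, where $j$ runs over the torus charts of $U$.
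\end{conjecture}

The question whether $X$ has any toric specialization is set aside in \cite{Cor}. In dimension two the conjecture is equivalent to Conjecture A of \cite{ACC}, and Corti sketches a proof after Kasprzyk-Nill-Prince \cite{KNP}, Lutz \cite{Lut} and Hacking. In higher dimensions he collects evidence from the classification of $\Q$-Fano threefolds, from flag varieties and from moduli of bundles. Our main result is that the conjecture fails as soon as possible.

\begin{theorem}\label{main}
There is a generic klt Fano threefold with five toric specializations whose polytopes do not all occur, even up to isomorphism, among the polytopes $p(j)$ of any one polarized cluster variety. Hence Conjecture \ref{conj} is false in dimension three.
\end{theorem}

The proof allows the torus charts of $U$ to be unrelated by mutations, and it does not assume that $p$ comes from a function on $U$.

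We now outline the construction. Let $S$ be the del Pezzo surface of degree five, with a fixed faithful action of the group $\mu_5$ of fifth roots of unity, and put $\zeta=e^{2\pi i/5}$. The surface $S$ degenerates equivariantly to $\PP(1,4,5)$. Since an element of order five in $\mathrm{Aut}(S)=\mathfrak S_5$ is conjugate to its square, it does so in two ways, which differ by the automorphism $\zeta\mapsto\zeta^2$ of $\mu_5$. To tell them apart we let $\mu_5$ act on one more coordinate and pass to the quotient. This gives two toric degenerations of the same threefold.

On the mirror side, each degeneration comes with a symmetry of order five. It acts without fixed points on the torus chart. When we cross one particular wall and complete the two charts to the conic bundle \eqref{conic}, as in \cite{CLL}, the symmetry acquires fixed points along $u=v=0$. Its weights there are $\pm1$ for one degeneration and $\pm2$ for the other. Most of the work consists in showing that these weights do not depend on the chart.

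\medskip
\noindent\textbf{Example: $X=(S\times\PP^1)/\mu_5$.} Here $\mu_5$ acts on $\PP^1$ by rotation. Consider
\begin{equation}\label{W}
W=y+\frac{(1+x)^5}{xy}+5x+2x^2+z+\frac1z .
\end{equation}
For $a=1,2$ let $W_a$ be $W$ regarded as an element of $\C[N_a]$, where
\begin{equation}\label{Na}
N_a=\Z^3+\Z\cdot\tfrac15(3,1,a).
\end{equation}
The monomial $u$ with exponent $\frac15(3,1,a)$ satisfies $u^5=x^3yz^a$. On the conic bundle $uv=1+x$ we get
\[
W_a=x^{-3}z^{-a}u^5+x^2z^av^5+5x+2x^2+z+\frac1z .
\]
The symmetry $(u,v)\mapsto(\zeta^au,\zeta^{-a}v)$ fixes the curve $u=v=0$. It is the deck transformation which multiplies $z^{1/5}$ by $\zeta$. \hfill$\square$

\begin{theorem}\label{terminal}
The variety $X=(S\times\PP^1)/\mu_5$ is a rigid Fano threefold with terminal cyclic quotient singularities. The toric varieties defined by $\Newt W_1$ and $\Newt W_2$ are both $\Q$-Gorenstein degenerations of $X$. The polynomials $W_1$ and $W_2$ are rigid maximally mutable and have the same classical period, but they are not mutation equivalent.
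\end{theorem}

In dimension four we can exclude all combinatorial mutations, including those which do not lift to a given polynomial.

\begin{theorem}\label{fourfold}
There is a klt Fano fourfold with two toric $\Q$-Gorenstein degenerations whose polytopes are not related by any sequence of combinatorial mutations and lattice isomorphisms.
\end{theorem}

\begin{remark}
Coates, Kasprzyk, Pitton and Tveiten \cite{CKPT} propose that mutation classes of rigid maximally mutable Laurent polynomials correspond bijectively to deformation classes of suitable terminal Fano varieties. Theorem \ref{terminal} exhibits two classes for one such variety. The exponents of $W_a$ generate a sublattice of index five, so the theorem does not contradict versions of this proposal which require the exponents to generate the lattice. We do not obtain a smooth example, and Conjecture \ref{conj} remains open for Fano manifolds.
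\end{remark}

\begin{remark}
Several ideas have precedents. Weights at fixed points were used as birational invariants of group actions by Reichstein and Youssin \cite{RY}. The existence of units other than $\pm1$ modulo five also drives examples of Lin and Shinder \cite{LS} on genus one curves and Cremona groups. Calabi-Yau families with two inequivalent large complex structure limits go back to R{\o}dland \cite{Rod}. Our two degenerations should be thought of as two cusps of the modular curve $X_1(5)$, although the proofs do not use this picture.
\end{remark}

Section \ref{sec:wall} reviews wall-crossing and cluster varieties. Section \ref{sec:quintic} constructs the equivariant degenerations of $S$. Theorem \ref{main} is proved in Section \ref{sec:main}, and Theorems \ref{terminal} and \ref{fourfold} in Section \ref{sec:examples}.

\section{Wall-crossing and cluster varieties}\label{sec:wall}

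We work over $\C$. Let $N$ be a lattice with dual $M$, let $T=\Spec\C[N]$, and let $\Omega$ be an invariant volume form on $T$. The divisorial valuations along which $\Omega$ has a pole are exactly the toric ones, given by the primitive vectors of $M$, and these poles are simple.

\subsection{Gluing two charts}\label{sec:glue}
Let $w\in M$ be primitive and $0\ne h\in\C[w^\perp\cap N]$. The \emph{mutation} with data $(w,h)$ is the birational map of $T$ given by $x^n\mapsto x^nh^{\pair wn}$. It preserves $\Omega$. Write a Laurent polynomial as $f=\sum_if_i$, where the exponents of $f_i$ have height $i$ with respect to $w$. We call $f$ \emph{mutable} if $h^{|i|}$ divides $f_i$ for all $i<0$. Its transform is then again a Laurent polynomial. \emph{Mutation equivalence} is generated by such transforms and by isomorphisms of tori.

For irreducible $G\in\C[w^\perp\cap N]$ and $k\geq1$, define a divisorial valuation $E(kw,G)$ by
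\[
\ord_{E(kw,G)}f=\min_i\,(ki+\ord_Gf_i).
\]
If $h=\prod G_i^{k_i}$, the mutation removes the divisors $\{G_i=0\}$ from the torus and replaces them by the $E(k_iw,G_i)$. The two tori share all other prime divisors. A Laurent polynomial is mutable if and only if it is regular along each $E(k_iw,G_i)$.

Suppose $h=G$ is irreducible. Choose $n$ with $\pair wn=1$ and put $u=x^n$, $v=G/u$. The old and new tori are the charts $\{u\neq0\}$ and $\{v\ne0\}$ of the conic bundle \eqref{conic}, and $E(w,G)=\{u=0\}$. This conic bundle is also obtained by blowing up $\{G=0\}$ in the toric divisor of $w$ and deleting the strict transform of that divisor; compare \cite{GHK}. For $a$ prime to five, the translation $x^n\mapsto\zeta^{a\pair wn}x^n$ extends to it as
\begin{equation}\label{weights}
(u,v,z)\longmapsto(\zeta^au,\zeta^{-a}v,z).
\end{equation}
Its fixed locus is $\{u=v=G=0\}$.

\subsection{Mutations of polytopes}
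A \emph{Fano polytope} $P\subset N_\R$ is a lattice polytope with primitive vertices and with $0$ in its interior. Its face fan defines a toric Fano variety $X_P$, whose isomorphism class determines $P$ up to lattice isomorphism. Lengths of edges always mean lattice lengths.

Let $w\in M$ be primitive and let $F\subset w^\perp$ be a lattice polytope other than a point. We call $(w,F)$ \emph{admissible} for $P$ if the following holds. For each $i<0$ there is a lattice polytope $H_i$, possibly empty, such that $H_i+|i|F$ lies in $P\cap\{w=i\}$ and contains all vertices of $P$ of height $i$. In that case the \emph{combinatorial mutation} of $P$ is defined \cite[Definition 5]{ACGK}. It removes the summand $|i|F$ at each negative height $i$ and adds $iF$ at each positive height $i$. Translating $F$ changes the result by a lattice isomorphism.

\begin{lemma}\label{necessary}
Let $(w,F)$ be admissible for $P$. Let $-d$ be the minimum of $w$ on $P$, and suppose that it is attained on a face $\Phi$ which is a simplex.
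\begin{enumerate}
\item The polytope $dF$ is a translate of $\lambda\Phi$ for some $0<\lambda\le1$. In particular $\dim\Phi\geq1$, and every edge of $\Phi$ has length at least $d$.
\item Every vertex of $P$ of negative height lies on a segment in $P$ parallel to an edge of $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\Phi=H_{-d}+dF$, and the Minkowski summands of a simplex are its homothetic copies. The edges of $F$ have length at least one. This gives (1). For (2), a vertex of height $i<0$ is a vertex of a translate of $|i|F$ contained in $P$.
\end{proof}

\subsection{Polarized cluster varieties}\label{sec:cluster}
We follow \cite[Section 1.1]{Cor}. Families of Fano varieties are $\Q$-Gorenstein. A Fano variety is \emph{generic} if it is a very general member of an irreducible component of the moduli of Fano varieties. Its \emph{toric specializations} are the toric Fano varieties on that component.

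\begin{definition}
A \emph{torus chart} of a variety $U$ is a birational map $j:T\dashrightarrow U$ which is an open embedding outside a subset of codimension at least two. A \emph{cluster variety} is a variety $U=Y\setminus D$ which has a torus chart, where $(Y,D)$ is a projective $\Q$-factorial dlt pair with $D$ reduced and $K_Y+D\sim0$.

A \emph{polarization} $p$ assigns a Fano polytope $p(j)\subset N_\R$ to each torus chart, subject to the following rule. If two charts $j,j'$ differ by the mutation with data $(w,G^k)$, with $G$ irreducible, then $(w,\Newt G^k)$ is admissible for $p(j)$ and the resulting polytope is $p(j')$.
\end{definition}

We take it as understood that charts differing by an automorphism of $T$ receive isomorphic polytopes. Without this, $U=T$ could be given any countable list of polytopes and the conjecture would have no content.

The \emph{seed} of a chart $j$ is the finite set of prime divisors of $U$ which are not divisors of the torus.

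\begin{prop}[{\cite[Lemmas 26 and 28]{Cor}}]\label{corti}
A divisorial valuation $E$ with $\ord_E\Omega=0$ is either a divisor of $T$ or of the form $E(kw,G)$. Every member of the seed of a torus chart $j$ has the latter form, and mutating $j$ with the data $(w,G^k)$ gives another torus chart.
\end{prop}

The form $\Omega$ does not depend on the chart, up to a constant. Indeed, the volume form of $(Y,D)$ pulls back to a unit times $\Omega$, and it has at most a simple pole along each toric valuation, so the unit is constant.

If the seed of $j$ is $\{E(w_1,G_1),\dots,E(w_k,G_k)\}$, there is an exact sequence
\begin{equation}\label{classgroup}
0\to\mathcal O(U)^\times/\C^\times\to N\xrightarrow{(w_1,\dots,w_k)}\Z^k\to\Cl(U)\to0 .
\end{equation}
In particular, \emph{all seeds of $U$ have the same number $k$ of elements}.

\section{The quintic del Pezzo surface}\label{sec:quintic}

\subsection{A family of triangles}
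Let
\[
Q_0=\conv\{(0,1),(-1,-1),(4,-1)\},\qquad \gamma=(3,1).
\]
Then $X_{Q_0}=\PP(1,4,5)$. The edges of $Q_0$ have primitive inner normals
\[
w_1=(2,-1),\qquad w_2=(-1,-2),\qquad w_3=(0,1),
\]
and heights $(h_1,h_2,h_3)=(1,2,1)$, meaning that $w_i=-h_i$ on the $i$-th edge. Put $(n_1,n_2,n_3)=(1,1,5)$, and let $f_i$ be a primitive vector along the $i$-th edge. We call a triangle \emph{quintic} if it is obtained from $Q_0$ by repeated mutations with data $(w_i,[0,n_if_i])$. The next lemma shows that this makes sense. We use the notation $w_i,h_i,f_i$ for every quintic triangle.

\begin{lemma}\label{triangles}
Every quintic triangle $Q$ has the following properties, where $\{i,j,k\}=\{1,2,3\}$.
\begin{enumerate}
\item The $i$-th edge has length $n_ih_i$.
\item We have $|w_i\wedge w_j|=n_kh_k$, and the three normals generate $\Z^2$. In particular $\gcd(h_1,h_2,5h_3)=1$.
\item Modulo five, $\pair{w_1}\gamma\equiv\pair{w_2}\gamma\equiv0$ and $\pair{w_3}\gamma\equiv\pm1$.
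\item No vertex of $Q$ is congruent modulo five to a multiple of $\gamma$.
\end{enumerate}
The mutation at the $i$-th edge replaces $h_i$ by $n_jn_kh_jh_k-h_i$ and keeps $h_j,h_k$.
\end{lemma}
\begin{proof}
Properties (1)--(3) hold for $Q_0$. Assume them for $Q$, and let $h_i'$ be the value of $w_i$ at the vertex opposite to the $i$-th edge. The mutation contracts that edge to a point. It turns the opposite vertex into an edge with normal $-w_i$, height $h_i'$ and length $n_ih_i'$. One of the other two edges is unchanged. The last one is moved by the shear $n\mapsto n+\pair{w_i}nn_if_i$, which adds a multiple of $n_iw_i$ to its normal.

So (1) and (3) persist, and the normals still generate $\Z^2$. The two determinants involving $w_i$ keep their absolute values. The third is then determined by the relation $\sum n_lh_lw_l=0$, which expresses that the triangle closes up. This gives (2). Measuring the $w_i$-width of $Q$ along the $j$-th edge gives $h_i+h_i'=n_jh_j|w_i\wedge w_j|=n_jn_kh_jh_k$.

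It follows that $h_1$ and $h_2$ are always prime to five. Every vertex lies on the first or second edge, so (3) implies (4).
\end{proof}

We will use the sequence of heights
\begin{equation}\label{path}
(1,2,1)\to(1,3,1)\to(1,3,2)\to(1,7,2)\to(1,7,5)\to(174,7,5).
\end{equation}

\begin{lemma}\label{lattice}
Let $\alpha\in\Z^r$ be nonzero modulo five, and let $N=\Z^{2+r}+\Z\cdot\frac15(\gamma,\alpha)$. Then $N$ meets $\R^2\times0$ and $0\times\R^r$ in the standard lattices. If $v$ is a vertex of a quintic triangle, $5\nmid c$, and $(cv,l)$ is primitive in $\Z^{2+r}$, then $(cv,l)$ is primitive in $N$.
\end{lemma}
\begin{proof}
The first claim holds because $\gamma$ and $\alpha$ are both nonzero modulo five. Since $5N\subset\Z^{2+r}$, the vector $(cv,l)$ can only be divisible by five in $N$. That would contradict Lemma \ref{triangles}(4).
\end{proof}

\subsection{Equivariant smoothings}
Recall that $S$ is the only smooth del Pezzo surface of degree five, and that $\mathrm{Aut}(S)=\mathfrak S_5$ \cite[Section 8.5]{Dol}. All elements of order five are conjugate, so all faithful actions of $\mu_5$ on $S$ are isomorphic.

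\begin{prop}\label{smoothing}
Let $Q$ be a quintic triangle and $a\in\{1,2\}$. Let $\zeta\in\mu_5$ act on $X_Q$ by multiplying the character $\chi^m$ by $\zeta^{b\pair m\gamma}$, where $ab\equiv1\pmod 5$. Then $X_Q$ has an equivariant $\Q$-Gorenstein smoothing over a smooth curve, whose other fibers are equivariantly isomorphic to $S$.
\end{prop}
\begin{proof}
By Lemma \ref{triangles}(1), the cone over the $i$-th edge defines the T-singularity $\{y_1y_2=y_3^{n_ih_i}\}/\mu_{h_i}$. The function $y_3^{n_ih_i}$ is the character $\chi^{-n_iw_i}$, which is invariant by Lemma \ref{triangles}(3). Hence the local smoothing $y_1y_2=y_3^{n_ih_i}+t$ is equivariant.

A projective surface with log canonical singularities and big anticanonical class has $H^2(T)=0$, and so it has no local-to-global obstructions \cite[Proposition 3.1]{HP}. The obstructions to equivariant gluing lie in the invariant part of the same group. Thus the local smoothings are induced by an equivariant deformation of $X_Q$, which we algebraize in the Hilbert scheme.

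Mutations preserve the degree \cite{ACGK}, and $\PP(1,4,5)$ has degree five. So the nearby fibers are smooth del Pezzo surfaces of degree five. The action on them is faithful, since it is faithful on $X_Q$.
\end{proof}

\section{A counterexample in dimension three}\label{sec:main}

For a quintic triangle $Q$ and $a\in\{1,2\}$, define a simplex in the lattice $N_a$ of \eqref{Na} by
\[
P(Q,a)=\conv\bigl(\{(0,0,1)\}\cup(3Q\times\{-61\})\bigr).
\]
It is a Fano polytope by Lemma \ref{lattice}. The dual lattice is
\[
M_a=\{(m,l)\in\Z^2\times\Z:\pair m\gamma+al\equiv0\pmod5\}.
\]
The numbers $3$ and $61$ are chosen to exclude unwanted mutations.

\begin{definition}\label{five}
Let $\mathcal P$ consist of $P(Q_0,1)$, $P(Q_0,2)$, and the three polytopes $P(Q,1)$ for the triangles in \eqref{path} with heights $(1,3,1)$, $(1,3,2)$ and $(174,7,5)$.
\end{definition}

\subsection{The threefold and its specializations}
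Let $R=\bigoplus_kH^0(S,-kK_S)$, and let $s\in R_1$ be a general invariant section. Put
\begin{equation}\label{Xs}
X_s=\Proj\bigl(R[\alpha,\beta]/(\alpha^3-s)\bigr)^{\mu_5}.
\end{equation}
Here $R_1,\alpha,\beta$ have degrees $3,1,61$. The group acts naturally on $R$, trivially on $\alpha$, and by $\beta\mapsto\zeta\beta$. Thus $X_s$ is a quotient of an orbifold cone over $S$.

\begin{prop}\label{specialize}
There is a generic klt Fano threefold which has $X_P$ as a toric specialization for every $P\in\mathcal P$.
\end{prop}
\begin{proof}
Let $P=P(Q,a)$, and take the smoothing of Proposition \ref{smoothing}. By Kawamata-Viehweg vanishing, the anticanonical rings of its fibers form a flat family of Gorenstein graded rings. Let $B$ be the total space of the vector bundle of invariant anticanonical sections. Forming $A=R[\alpha,\beta]/(\alpha^3-s)$ fiberwise gives a flat family of Gorenstein graded rings over $B$, with canonical module $A(-62)$.

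Let $b_0\in B$ be the point given by $X_Q$ and the section $\chi^0$ which cuts out its toric boundary. At $b_0$ the ring $A$ is the normal semigroup ring of
\[
\{(k,m,l)\in\Z\times\Z^2\times\Z:\ l\geq0,\ k+3\pair mv\geq0\text{ for all vertices $v$ of }Q\},
\]
graded by $k+61l$. The invariant characters of degree zero have $k=-61l$ and $(m,l)\in M_a$. On this lattice the four inequalities are given by $(0,0,1)$ and the vectors $(3v,-61)$. So $\Proj A^{\mu_5}=X_P$ at $b_0$. These four vectors are primitive in $N_a$, so $\C^\times\times\mu_5$ acts freely in codimension one on $\Spec A$.

Normality and freeness in codimension one persist near $b_0$. Therefore a multiple of $\mathcal O(62)$ is the corresponding multiple of the relative anticanonical class, and we have a $\Q$-Gorenstein family of Fano threefolds near $b_0$. Its members are klt, because $X_P$ is. By Proposition \ref{smoothing}, its general member is $X_s$ for general $s$, whichever $Q$ and $a$ we started from.

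Embed all these varieties by one sufficiently divisible multiple of $-K$. The embedded copies of the $X_s$ form an irreducible subset of the locus of Fano varieties in the Hilbert scheme. Choose an irreducible component of this locus which contains the subset. It contains the five varieties $X_P$, and its very general member is the required threefold.
\end{proof}

\subsection{The possible seeds}
Put $\hat w_i=(n_iw_i,0)$. These are primitive vectors of $M_a$ by Lemma \ref{triangles}(3). We regard $f_i$ as the vector $(f_i,0)$ of $N_a$.

\begin{lemma}\label{admissible}
Let $P=P(Q,a)$ with $h_3\le5$. If $(w,F)$ is admissible for $P$, then for some $i$ we have $w=\hat w_i$ and $F$ is a translate of $[0,f_i]$.
\end{lemma}
\begin{proof}
Write $w=(m,l)$, and let $\Phi$ and $d$ be as in Lemma \ref{necessary}.

Suppose $\Phi$ contains the apex $(0,0,1)$. Then it contains an edge from the apex to a vertex $(3v,-61)$. The vector $(3v,-62)$ is primitive by Lemma \ref{lattice}, so $d=1$. Hence $l=-1$ and $3\pair mv+61=-1$, which is impossible.

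Suppose $\Phi$ is the base $3Q\times\{-61\}$. Then $w=(0,0,5)$ and $d=305$, so $F$ is a translate of $cQ$ with $0<c\le3/305$. The edge lengths $cn_ih_i$ are integers, so $c$ is an integer by Lemma \ref{triangles}(2). This is impossible too.

So $\Phi$ is the $i$-th edge of the base. Then $F$ is parallel to $f_i$, and $m=\lambda w_i$ with $\lambda\geq1$. No segment in $P$ through the apex is parallel to $f_i$, so $l\geq0$ by Lemma \ref{necessary}(2). Comparing $d$ with the length of $\Phi$ gives
\[
3\lambda h_i+61l\le3n_ih_i .
\]
For $i=1,2$ this forces $\lambda=1$ and $l=0$. For $i=3$ it gives $61l\le12h_3\le60$, so $l=0$, and then $w\in M_a$ forces $\lambda=5$. In each case $d$ equals the length of $\Phi$, so $F$ has length one.
\end{proof}

When $p(j)\cong P(Q,a)$, we use such an isomorphism to identify $N$ with $N_a$.

\begin{lemma}\label{seeds}
Let $(U,p)$ be a polarized cluster variety and let $p(j)\in\mathcal P$. The seed of $j$ is
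\[
\{E(\hat w_i,1+c_ix^{f_i}):i\in I\}
\]
for some subset $I\subset\{1,2,3\}$ and some $c_i\in\C^\times$.
\end{lemma}
\begin{proof}
By Proposition \ref{corti} and Lemma \ref{admissible}, each member of the seed has this form. Suppose two members have the same $i$, with constants $c\ne c'$, and mutate the chart at the first. The second stays in the seed with the same data, since $1+cx^{f_i}$ is a unit along it. But the mutation contracts the lowest edge of $p(j)$ to a vertex. By Lemma \ref{necessary}(1), $(\hat w_i,[0,f_i])$ is not admissible for the new polytope, a contradiction.
\end{proof}

\subsection{The weights at the fixed point}
The following proposition is the heart of the proof.

\begin{prop}\label{invariant}
Let $(U,p)$ be a polarized cluster variety whose seeds have three elements. Then $U$ cannot have charts $j_1,j_2$ with $p(j_1)\cong P(Q_0,1)$ and $p(j_2)\cong P(Q_0,2)$.
\end{prop}
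\begin{proof}
Suppose it does. By Lemma \ref{seeds}, both seeds have $I=\{1,2,3\}$. We construct a surface with an automorphism from $U$ alone, and then examine it in each chart $j_a$.

\medskip
\noindent\emph{1. A canonical subfield.} By \eqref{classgroup}, the group $\mathcal O(U)^\times/\C^\times$ is infinite cyclic, generated in either chart by $z=x^{(0,0,1)}$. So $K=\C(z)$ is independent of the chart, and $z$ is determined up to scaling and inversion.

\medskip
\noindent\emph{2. A canonical automorphism.} Let $\mathfrak t$ be the space of derivations $\partial$ of $\C(U)$ such that
\begin{itemize}
\item $\partial$ preserves the local ring of every prime divisor of $U$;
\item $\ord_E\partial f\geq\ord_Ef$ for all $f$ and all divisorial valuations $E$ along which $\Omega$ has a pole.
\end{itemize}
This space is independent of the chart. In the chart $j_a$, the first condition makes $\partial x^n/x^n$ a Laurent polynomial, and the second makes it constant. So $\partial x^n=\pair\xi nx^n$ for some $\xi\in M_a\otimes\C$. Every such derivation satisfies the second condition. On the conic bundle $uv=G$ with $G=1+c_ix^{f_i}$, the function $\partial v$ differs from $(\partial G)/u$ by a multiple of $v$. Hence $\partial$ preserves the local ring of $\{u=0\}$ if and only if $\pair\xi{f_i}=0$.

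It follows that $\mathfrak t$ is the line spanned by $\xi=(0,0,5)\in M_a$. The corresponding derivation satisfies $\partial z=5z$, so it is independent of the chart up to sign. Let $\sigma$ be the translation $x^n\mapsto\zeta^{\pair\xi n}x^n$. The kernel of $\partial$ is the field $\C(\xi^\perp\cap N_a)$, which $\sigma$ fixes. Therefore $\sigma f=\zeta^df$ for every rational function with $\partial f=df$, $d\in\Z$. Such functions generate $\C(U)$. So $\sigma$ is independent of the chart, up to inversion. It fixes $K$.

\medskip
\noindent\emph{3. A canonical surface.} Consider the divisorial valuations which are trivial on $K$ and along which $\Omega$ has a pole. In either chart they are the primitive vectors of $M_a$ of the form $(m,0)$. Choose a finite set $\mathcal L$ of them containing $\hat w_1,\hat w_2,\hat w_3$ for both charts.

In the chart $j_a$, the generic fiber of $z$ is a two-dimensional torus $T_K$ over $K$. The set $\mathcal L$ defines a projective toric compactification of it. Blow up the closed point $\{1+c_ix^{f_i}=0\}$ on the boundary divisor of $\hat w_i$, for $i=1,2,3$, and call the result $\bar V_a$. The prime divisors of $\bar V_a$ are the members of $\mathcal L$ and the prime divisors of $U$ on which $z$ is not constant.

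Thus the birational map $\bar V_1\dashrightarrow\bar V_2$ is an isomorphism in codimension one. Both are normal projective surfaces, so it is an isomorphism. Removing the divisors in $\mathcal L$ gives a smooth surface $V$ over $K$, with an action of $\sigma$, which is the same for both charts.

\medskip
\noindent\emph{4. The fixed point.} The vectors $\xi$ and $\hat w_3$ both vanish modulo five on $\Z^3$. On $\frac15(\gamma,a)$ they take the values $a$ and $1$. Hence, in the chart $j_a$,
\[
\sigma x^n=\zeta^{a\pair{\hat w_3}n}x^n .
\]
So $\sigma$ is a nontrivial translation of $T_K$.

For $i=1,2$, the vector $\hat w_3$ is not congruent modulo $5M_a$ to a multiple of $\hat w_i$. Indeed, $\hat w_3\in5\Z^3$ and $\hat w_i\notin5\Z^3$, while $\hat w_3\notin 5M_a$. So $\sigma$ is also a nontrivial translation of the open orbit in the divisor of $\hat w_i$. It has no geometric fixed point on the exceptional curves over that orbit.

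The rest of $V$ lies in the conic bundle $uv=1+c_3x^{f_3}$, where $\sigma$ acts by \eqref{weights}. Therefore $\sigma$ has exactly one geometric fixed point on $V$, namely $u=v=0$. The functions $u,v$ are local coordinates there, so the eigenvalues are $\zeta^{a}$ and $\zeta^{-a}$.

Comparing the two charts gives $\{\zeta,\zeta^{-1}\}=\{\zeta^2,\zeta^{-2}\}$, which is false.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Take the threefold of Proposition \ref{specialize}. Suppose that every member of $\mathcal P$ is isomorphic to $p(j)$ for some chart $j$ of one polarized cluster variety $(U,p)$. Let $k$ be the common size of its seeds. Lemma \ref{seeds} gives $k\le3$, and Proposition \ref{invariant} excludes $k=3$.

\medskip
\noindent\emph{The case $k=2$.} Consider a chart with $p(j)=P(Q,a)\in\mathcal P$, and let $i$ be the index missing from its seed. By \eqref{classgroup}, the order of $\Cl(U)$ is the index of the span of the other two vectors $\hat w$ in $M_a\cap(\Z^2\times0)$. The latter lattice has index five in $\Z^2$. Lemma \ref{triangles}(2) therefore gives $|\Cl(U)|=h_i$. Applying this to the heights $(1,2,1)$ and $(174,7,5)$, we get
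\[
|\Cl(U)|\in\{1,2\}\cap\{174,7,5\}=\emptyset .
\]

\medskip
\noindent\emph{The case $k\le1$.} A seed determines its chart up to an automorphism of $T$. Indeed, the monomials of the chart, with their constant multiples, are the rational functions which are units along every prime divisor outside the seed. If $k=0$, all the $p(j)$ are therefore isomorphic.

Let $k=1$, and consider a chart with $p(j)\in\mathcal P$ and seed $\{E(\hat w_i,G)\}$. The units of $U$ define a map to $\Spec\C[\hat w_i^\perp\cap N_a]$ which does not depend on the chart. Each prime divisor of this torus is dominated by exactly one prime divisor of $U$, except $\{G=0\}$, which is dominated by two. The seed is one of these two. So $\mathcal P$ contains at most two isomorphism classes.

However, the volume of $P(Q,1)$ is proportional to $\sum n_ih_i^2$. This equals $10$, $15$ and $30$ for the heights $(1,2,1)$, $(1,3,1)$ and $(1,3,2)$. So $\mathcal P$ contains at least three isomorphism classes. This contradiction completes the proof. \qed

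\section{Further examples}\label{sec:examples}

\subsection{A terminal threefold}
We prove Theorem \ref{terminal}. Let $X=(S\times\PP^1)/\mu_5$.

Identify $S$ with $\overline M_{0,5}$, with $\mu_5$ permuting the marked points cyclically. The two fixed points are the regular pentagon and the regular pentagram, with tangent weights $\pm1$ and $\pm2$ in some order. So $X$ has four singular points, each of type $\frac15(1,-1,b)$ with $b$ a unit. These are terminal, and they are rigid \cite{Sch}. Also $H^1(X,T_X)=H^1(S\times\PP^1,T)^{\mu_5}=0$, so $X$ is rigid.

Write $W=W_0+z+z^{-1}$, where $W_0\in\C[x^{\pm1},y^{\pm1}]$ has Newton polygon $Q_0$. Then
\[
\Newt W_a=\conv\bigl((Q_0\times0)\cup\{\pm(0,0,1)\}\bigr)\subset N_a\otimes\R .
\]
This is a Fano polytope by Lemma \ref{lattice}. Its toric variety is $(X_{Q_0}\times\PP^1)/\mu_5$, for the action in Proposition \ref{smoothing}. The action is free in codimension one, so that proposition gives a $\Q$-Gorenstein degeneration of $X$ to it.

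The classical period is the generating series of the constant terms of the powers of $W$, so it does not depend on $a$. The two propositions below finish the proof.

A Laurent polynomial is \emph{normalized} if its vertex coefficients are $1$ and its constant term is $0$. A normalized polynomial with Fano Newton polytope is \emph{rigid maximally mutable} if no other normalized polynomial with that polytope admits all of its mutations \cite{CKPT}.

\begin{prop}
The polynomial $W_a$ is the only normalized Laurent polynomial with Newton polytope $\Newt W_a$ which is mutable for both $(\hat w_2,1+x^2/y)$ and $(\hat w_3,1+x)$.
\end{prop}
\begin{proof}
Both conditions can be tested separately for each value $t$ of the last exponent. The values $t=\pm1$ give the two vertices.

For $t=0$, the second condition fixes the bottom edge of $Q_0$ to be $(1+x)^5/(xy)$. The first then determines the coefficients of $x^2$ and $x$, since the parts of height $-2$ and $-1$ must be $y(1+x^2/y)^2$ and $5x(1+x^2/y)$. This gives $W_0$, which satisfies both conditions.

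Now let $t\notin\Z$. For an exponent $(n,t)$ put
\[
A=\pair{w_1}n,\qquad B=\pair{w_2}n,\qquad C=5\pair{w_3}n .
\]
These are integers with $A+2B+C=0$. The residue of $C$ modulo five is nonzero and is determined by $t$. Since $n$ is interior to $Q_0$, we have $A\geq0$, $B\geq-1$ and $C\geq-4$. Hence $C\le2$ and $-1\le B\le\lfloor-C/2\rfloor$.

For $C<0$, the terms with this value of $C$ form a multiple of $(1+x)^{|C|}$. If nonzero, they span at least $|C|+1$ consecutive values of $B$. So the terms with $C=-3,-4$ vanish. The remaining values $C=\pm1,\pm2$ are distinct modulo five, so at most one term has $B=-1$. It must be divisible by $1+x^2/y$, and hence it vanishes. This disposes of $C=1,2$, and it leaves too few values of $B$ for $C=-1,-2$.
\end{proof}

\begin{prop}
The polynomials $W_1$ and $W_2$ are not mutation equivalent.
\end{prop}
\begin{proof}
Suppose they are. Let $\sigma$ generate the group of translations of $\Spec\C[N_1]$ which fix $W_1$. This group has order five, and its fixed field is $\C(x,y,z)$.

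\medskip
\noindent\emph{1. Every mutation is equivariant.} Let $\mathcal E$ be the set of divisorial valuations $E$ with $\ord_E\Omega=0$ and $\ord_EW\geq0$. We claim that at each stage of the sequence of mutations, $\sigma$ acts on the torus by a translation, and it fixes every member of $\mathcal E$ which is not a divisor of that torus.

At the first stage, such a member is some $E(kw,G)$ by Proposition \ref{corti}. Then $G$ divides the restriction of $W_1$ to a proper face of its Newton polytope. The edges of $Q_0$ give the irreducible factors $1+xy^2$, $1+x^2/y$ and $1+x$. Any other face of positive dimension is a simplex with an edge of length one, by Lemma \ref{lattice}, so its polynomial is irreducible. All these factors are invariant under $\sigma$, which proves the claim at this stage.

Now perform a mutation with data $(w,\prod G_i^{k_i})$. The valuations $E(k_iw,G_i)$ belong to $\mathcal E$, so $\sigma$ fixes them. Hence each $G_i$ is an eigenvector of $\sigma$, and $\sigma$ acts on the new torus by a translation. The only divisors which leave the torus are the $\{G_i=0\}$, and these are invariant. The claim follows by induction.

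At the last stage, $\sigma$ is a translation fixing $W_2$. Passing to fixed fields, we obtain an automorphism $\psi$ of $\C(x,y,z)$ which fixes $W$ and preserves $\Omega$ up to a constant. Put $\kappa_a=x^3yz^a$. By Kummer theory,
\begin{equation}\label{kummer}
\psi(\kappa_2)\equiv\kappa_1^{\,e}\quad\text{modulo fifth powers}
\end{equation}
for some $e\in(\Z/5)^\times$. We compute $e$ in two ways.

\medskip
\noindent\emph{2. The poles of $W$ give $e=\pm2$.} The automorphism $\psi$ permutes the toric valuations along which $W$ has a simple pole. These are the $17$ nonzero points $(m,l)\in\Z^3$ with $|l|\le1$ and $m$ in the polar triangle of $Q_0$. The lattice points of that triangle are
\[
(0,0),\ (2,-1),\ (0,1),\ (1,-1),\ (1,0),\ (0,-1).
\]
On them $\pair m\gamma$ takes the values $0,0,1,2,3,4$ modulo five. The order of $\kappa_a$ along $(m,l)$ is $\pair m\gamma+al$. Among the $17$ orders, the residues $\pm a$ therefore occur four times each, and the other residues three times each. By \eqref{kummer}, $e=\pm2$.

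\medskip
\noindent\emph{3. The conic bundle gives $e=\pm1$.} Take a smooth projective toric surface whose fan contains $w_1,w_2,w_3$. Blow up the point $\{1+xy^2=0\}$ on the divisor of $w_1$ and the point $\{1+x^2/y=0\}$ on the divisor of $w_2$, with exceptional curves $E_1,E_2$. Blow up $\{1+x=0\}$ five times along the strict transform of the divisor of $w_3$. This gives a chain $C_1,\dots,C_5$ with $\ord_{C_i}y=i$ and $\ord_{C_i}(1+x)=1$. The curves $C_1,\dots,C_4$ resolve the $A_4$ point which is the image of $u=v=0$ in the quotient of the conic bundle $uv=1+x$.

On the resulting surface $W_0$ is a morphism to $\PP^1$. Its fiber over $\infty$ is supported on the strict transform of the toric boundary, which is anticanonical, and $E_1$ is a section. After contracting curves in that fiber we obtain a relatively minimal rational elliptic surface $\mathcal V$. The curves $C_1,\dots,C_4$ lie over $W_0=-3$. Away from the fiber over $\infty$,
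\[
\mathrm{div}(x^3y)=5E_1-5E_2+\sum_{i=1}^5iC_i .
\]

Let $c=W$ and $\Bbbk=\C(c)$. Pull $\mathcal V_\Bbbk$ back along the double cover $z\mapsto c-z-z^{-1}$ of the base. The branch points $c\pm2$ carry smooth fibers, so the result is a K3 surface $Y$ over $\Bbbk$. Its function field is $\C(x,y,z)$. Birational maps of K3 surfaces are isomorphisms, so $\psi$ is an automorphism of $Y$ over $\Bbbk$.

Let $\hat C_i$ be the preimage of $C_i$, for $i\le4$. It lies over the closed point $z+z^{-1}=c+3$ of degree two. So it is irreducible over $\Bbbk$, but not geometrically irreducible. For both values of $a$,
\[
\mathrm{div}\,\kappa_a\equiv\hat C_1+2\hat C_2+3\hat C_3+4\hat C_4+(\text{curves over }z=0,\infty)\pmod5 .
\]
The fibers over $z=0,\infty$ are copies of a fiber of $\mathcal V$, so their components are geometrically irreducible. By \eqref{kummer}, $\psi$ permutes the four curves $\hat C_i$. They form a chain, which $\psi$ preserves or reverses. Hence $e=\pm1$, contradicting Step 2.
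\end{proof}

\subsection{A fourfold}
We prove Theorem \ref{fourfold}. Let $Z$ be the toric surface of the triangle
\[
Q_Z=\conv\{(3,1),(-1,2),(-2,-3)\}.
\]
Its edges have length one. Its polar triangle has no nonzero lattice point. Indeed, the values $b_1,b_2$ of such a point on the first two vertices would satisfy $b_1,b_2\geq-1$, $b_1+b_2\le1$ and $b_1+3b_2\equiv0\pmod7$, which force $b_1=b_2=0$.

Let $\mu_5$ act on $Z$ through the one-parameter subgroup $e_1=(1,0)$, and put $X=(S\times Z)/\mu_5$. For a quintic triangle $Q$ and $a\in\{1,2\}$, consider
\[
P'(Q,a)=\conv\bigl((Q\times0)\cup(0\times Q_Z)\bigr)\quad\text{in the lattice }\ \Z^4+\Z\cdot\tfrac15(\gamma,ae_1).
\]
By Lemma \ref{lattice} this is a Fano polytope, with toric variety $(X_Q\times Z)/\mu_5$. By Proposition \ref{smoothing} that variety is a $\Q$-Gorenstein degeneration of the klt Fano fourfold $X$. The next lemma shows that $P'(Q_0,1)$ and $P'(Q_0,2)$ lie in different mutation classes, and so proves the theorem.

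\begin{lemma}
\begin{enumerate}
\item Every combinatorial mutation of $P'(Q,a)$ is isomorphic to $P'(Q',a)$ for a quintic triangle $Q'$.
\item No $P'(Q,1)$ is isomorphic to any $P'(Q',2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The proper faces of $P'(Q,a)$ are simplices, so Lemma \ref{necessary} applies to any admissible pair $(w,F)$. Write $w=(m,l)\in\Z^2\times\Z^2$. By Lemma \ref{lattice}, every edge through a vertex of $Q_Z$ has length one. If $\Phi$ contained such a vertex, then $d=1$, and $l$ would be a nonzero lattice point of the polar triangle of $Q_Z$. So $\Phi$ is an edge of $Q$, say the $i$-th, and $F$ is parallel to $f_i$.

No segment parallel to $f_i$ passes through a vertex of $Q_Z$ inside the polytope. By Lemma \ref{necessary}(2), $l$ is nonnegative on $Q_Z$, and so $l=0$. Then $m=\lambda w_i$ with $1\le\lambda\le n_i$, and integrality of $w$ forces $\lambda=n_i$. Thus $F$ has length one. The mutation replaces $Q$ by its mutation at the $i$-th edge and leaves $Q_Z$ alone.

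(2) The two coordinate planes are the only planes through the origin which contain three vertices. An isomorphism preserves each of them, because $Q$ has an edge of length at least five and $Q_Z$ does not. So it is a pair $(\phi,\phi_Z)$ of elements of $\mathrm{GL}_2(\Z)$, with $\phi(Q)=Q'$ and $\phi_Z(Q_Z)=Q_Z$. Since it identifies the two lattices, there is $e\in(\Z/5)^\times$ with
\[
\phi(\gamma)\equiv e\gamma,\qquad\phi_Z(e_1)\equiv2e\,e_1\pmod5 .
\]
The third edge of a quintic triangle is the only one whose length differs from its height, so $\phi$ matches the third edges. Lemma \ref{triangles}(3) then gives $e=\pm1$. Hence $\phi_Z$ has the eigenvalue $\pm2$ modulo five, which has order four. But $\phi_Z$ permutes the three vertices of $Q_Z$, so its order divides six. This is a contradiction.
\end{proof}

\end{document}
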